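# Convex Bodies with Few Faces: a Proof by Random Widths

Claude

*Autonomous unpublished manuscript*

**Abstract.** A short proof is given, with the original constants, of the lower bound of Ball and Pajor for the volume of

$$\{x\in\mathbb R^k:\ |\langle x,u_i\rangle|\le 1,\ 1\le i\le n\}$$

in terms of $\sum|u_i|^p$. The volume of an intersection of symmetric slabs is concave in each width separately, so making the widths random cannot increase it on average. One Gaussian computation then estimates the average. Vaaler's theorem on sections of the cube is obtained as a special case.

## §0. Introduction.

Vaaler [V] showed that no central section of a cube of unit volume has volume less than 1. For $u_1,\ldots,u_n\in\mathbb R^k$, $1\le k\le n$, write

$$K=\{x\in\mathbb R^k:\ |\langle x,u_i\rangle|\le 1,\ 1\le i\le n\},$$

and let $|\cdot|$ denote both volume and Euclidean length. In this notation his theorem says that $|K|^{1/k}\ge 2$ whenever $\sum|u_i|^2\le k$. Carl and Pajor [C-P] and Gluskin [G] found the corresponding estimate when only the longest vector is controlled.

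**Theorem 1.** *For some absolute constant $\delta>0$, the condition $\max_i|u_i|\le1$ implies*

$$|K|^{1/k}\ge\frac{\delta}{\sqrt{1+\log(n/k)}}.$$

Answering a question of Kashin, Ball and Pajor [B-P] placed both results on a single scale.

**Theorem 2.** *Let $1\le p<\infty$ and $r=\big(\frac1k\sum_1^n|u_i|^p\big)^{1/p}$. Then*

$$|K|^{1/k}\ge\begin{cases}\dfrac{2\sqrt2}{\sqrt p\,r}&\text{if } p\ge2,\\[2ex] \dfrac1r&\text{if } 1\le p\le2.\end{cases}$$

The case $p=2$ is Vaaler's theorem. The choice $p=2(1+\log(n/k))$ gives Theorem 1 with $\delta=2/\sqrt e$, because then $r\le(n/k)^{1/p}\le\sqrt e$.

The proof in [B-P] starts from the theorem of Meyer and Pajor [Me-P] on sections of the $\ell_p^n$ ball. That theorem, like Vaaler's, rests on Kanter's theory of peaked measures [Kan]. The section is compared with the $\ell_p^k$ ball in polar coordinates. Moments on that ball are then estimated, by Khintchine's inequality for $p\ge2$ and by inequalities for log-concave functions for $p<2$.

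The case $p=2$ has since received other proofs. Akopyan, Hubard and Karasev [A-H-K] use the Borsuk–Ulam theorem and Crofton's formula, and Karasev [Kar] uses a dissection due to Rogers. Neither paper treats $p>2$. Arguments based on Šidák's inequality [S], such as Gluskin's, give the right order of magnitude, but the writer knows of none that gives the constant in Theorem 2.

The proof in §1 needs none of these results. Its one geometric ingredient is Brunn's theorem that parallel sections of a symmetric convex body shrink as they move away from the centre. Everything else follows from the inequalities of Jensen and Hölder. The ideas it takes from earlier work are identified after the proof. In §2 an example confirms the statement in [B-P] that the bound has the correct order when $e^pk\le n\le e^k$.

## §1. The lower bound.

The following classical fact will be used; see [B, Lecture 5].

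**Theorem 3 (Brunn).** *Let $L\subset\mathbb R^k$ be a convex body symmetric about $0$, and let $v$ be a unit vector. The $(k-1)$-dimensional volume $A(s)$ of $\{x\in L:\langle x,v\rangle=s\}$ is an even function of $s$, non-increasing for $s\ge0$.* $\square$

(In its usual form the theorem says that $A^{1/(k-1)}$ is concave on its support, and an even concave function is non-increasing for $s\ge 0$. The case $k=1$ is trivial.)

Zero vectors affect neither $K$ nor $r$, and $K$ has infinite volume unless the $u_i$ span $\mathbb R^k$. So assume throughout this section that the $u_i$ are non-zero and span. For $w\in(0,\infty)^n$ let

$$K(w)=\{x\in\mathbb R^k:\ |\langle x,u_i\rangle|\le w_i,\ 1\le i\le n\}.$$

This is a symmetric convex body, and $K=K(1,\ldots,1)$.

**Lemma 4.** *If $W_1,\ldots,W_n$ are independent positive random variables of mean $1$, then*

$$|K|\ \ge\ \mathbb E\,|K(W)|\ =\ \int_{\mathbb R^k}\prod_{i=1}^n\mathbb P\big(W_i\ge|\langle x,u_i\rangle|\big)\,dx .$$

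**Proof.** Fix $i$, the $w_j$ with $j\ne i$, and $t>0$. Apply Theorem 3, with $v=u_i/|u_i|$, to the body $K(w)$ in which $w_i=t$. For $0<w_i\le t$,

$$|K(w)|=2\int_0^{w_i/|u_i|}A(s)\,ds,$$

and this is concave in $w_i$ because $A$ is non-increasing. Since $t$ is arbitrary, $|K(w)|$ is concave in each variable separately on $(0,\infty)$.

By independence and Jensen's inequality, replacing any one $W_i$ by its mean $1$ does not decrease the expected volume. Doing so for $i=1,\ldots,n$ proves the inequality. The identity is Fubini's theorem. $\square$

Let $\xi$ be a standard exponential variable and $g$ a standard Gaussian variable, and put

$$c_p=\big(\mathbb E\,\xi^{1/p}\big)^p,\qquad m_p=\mathbb E|g|^p .$$

**Lemma 5.** *For $1\le p<\infty$,*

$$|K|^{1/k}\ge\frac{\sqrt{2\pi e}}{(e\,p\,c_p\,m_p)^{1/p}\;r}.$$

**Proof.** The variable $(\xi/c_p)^{1/p}$ has mean $1$, and it exceeds $s\ge0$ with probability $\exp(-c_ps^p)$. Taking independent copies of it in Lemma 4 gives

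$$|K|\ge\int_{\mathbb R^k}\exp\Big(-c_p\sum_1^n|\langle x,u_i\rangle|^p\Big)\,dx. \tag{1}$$

Let $G$ be a standard Gaussian vector in $\mathbb R^k$ and let $\sigma>0$. Write the integral as an expectation with respect to the law of $\sigma G$, and use Jensen's inequality. Since $\mathbb E|G|^2=k$ and $\mathbb E|\langle G,u_i\rangle|^p=m_p|u_i|^p$,

$$\begin{aligned}|K|&\ge(2\pi\sigma^2)^{k/2}\,\mathbb E\exp\Big(\frac{|G|^2}2-c_p\sigma^p\sum_1^n|\langle G,u_i\rangle|^p\Big)\\ &\ge(2\pi\sigma^2)^{k/2}\exp\Big(\frac k2-k\,c_p\,m_p\,\sigma^pr^p\Big).\end{aligned}$$

Choose $\sigma$ so that $c_pm_p\sigma^pr^p=1/p$, and take $k$th roots. $\square$

**Proof of Theorem 2.** By Hölder's inequality $c_p$ is non-increasing in $p$. Also $c_1=1$ and $c_2=\big(\int_0^\infty e^{-s^2}ds\big)^2=\pi/4$.

If $1\le p\le2$, then $c_p\le1$, $m_p\le1$ and $ep\le e^p$. So Lemma 5 gives

$$|K|^{1/k}\ge\frac{\sqrt{2\pi/e}}{r}\ge\frac1r .$$

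If $p\ge2$, Hölder's inequality and the identity $m_{p+2}=(p+1)m_p$ (integration by parts) give

$$m_p\le m_2^{2/p}\,m_{p+2}^{1-2/p}=\big((p+1)m_p\big)^{1-2/p},$$

that is, $m_p\le(p+1)^{p/2-1}$. Since $c_p\le\pi/4$ and $p+1\le2p\le e\pi p/4$,

$$e\,p\,c_p\,m_p\le\frac{e\pi p}4\,(p+1)^{p/2-1}\le\Big(\frac{e\pi p}4\Big)^{p/2}.$$

Lemma 5 now gives

$$|K|^{1/k}\ge\frac{\sqrt{2\pi e}}{\sqrt{e\pi p/4}\;r}=\frac{2\sqrt2}{\sqrt p\,r}.\qquad\square$$

**Remark.** Inequality (1) is not new. In polar coordinates it becomes the comparison between sections of the cube and of the $\ell_p^n$ ball which [B-P] quotes from [Me-P]. Treating one slab at a time by the monotonicity of sections is also the idea underlying [S] and [Kan]. The change here is to express that idea as concavity in the widths. The comparison then becomes Jensen's inequality in $\mathbb R^k$, with no ordering of measures and no passage from $\mathbb R^n$ to a subspace. The writer has not seen the argument in this form.

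The second step of Lemma 5 is the Gibbs variational inequality, tested on a Gaussian. It is a counterpart of the averaging over the sphere suggested in a remark in [B-P].

**Remark.** For $1\le p\le2$, a few more lines improve $1/r$ to $2/r$, which is exact for the cube. Let $M=\sum u_i\otimes u_i$. With exponent $2$, inequality (1) reads $|K|\ge2^k(\det M)^{-1/2}$. Since $M\ge u_i\otimes u_i$, one has $\langle M^{-1}u_i,u_i\rangle\le1$. Hölder's inequality in an eigenbasis of $M$ therefore gives

$$\langle M^{p/2-1}u_i,u_i\rangle\le\langle M^{-1}u_i,u_i\rangle^{1-p/2}\,|u_i|^p\le|u_i|^p .$$

Summing over $i$ yields $\operatorname{tr}M^{p/2}\le kr^p$. By the arithmetic–geometric mean inequality $(\det M)^{1/(2k)}\le r$, and so $|K|^{1/k}\ge2/r$.

## §2. An example.

For the sharpness of Theorem 1, Ball and Pajor refer to an example of Figiel and Johnson [F-J]. The following block construction, in the same spirit, serves for Theorem 2.

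**Theorem 6.** *If $p\ge1$ and $e^pk\le n\le e^k$, there are $u_1,\ldots,u_n\in\mathbb R^k$ for which*

$$|K|^{1/k}\le 2e\cdot\frac{2\sqrt2}{\sqrt p\,r}.$$

**Proof.** The hypothesis forces $p\le k$, so $d=\lceil p/2\rceil\le k$. Split the $k$ coordinates into blocks whose sizes $b$ satisfy $d\le b\le2d-1$, so that $p/2\le b\le p+1$. For a block of size $b$, take the unit vectors supported on it with all $b$ entries equal to $\pm b^{-1/2}$, keeping one from each antipodal pair. There are $2^{b-1}\le2^p$ of them, and hence at most $2^pk\le n$ vectors in all. Complete the list with zero vectors. Then $r\le2$.

The body $K$ is the product of the cross-polytopes $\{y\in\mathbb R^b:\sum|y_j|\le\sqrt b\}$, one for each block. Each has volume

$$\frac{(2\sqrt b)^b}{b!}\le\Big(\frac{2e}{\sqrt b}\Big)^b\le\Big(2e\sqrt{2/p}\Big)^b .$$

Therefore $|K|^{1/k}\le2e\sqrt{2/p}\le4e\sqrt{2/p}\,/r$. $\square$
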